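\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amscd}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def \Z {\mathbb{Z}}
\def \Hom {\mathrm{Hom}}
\def \coker {\mathrm{coker}}
\def \La {\Lambda}

\begin{document}

\title{The Homotopy Type of the Complement of a 0-Slice 2-Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a 2-knot which is 0-concordant to the unknot or, more generally, invertible in the 0-concordance monoid. We prove that the complement of $K$ becomes homotopy equivalent to the complement of a homotopy ribbon 2-knot after a plus construction along a perfect normal subgroup $N$ of the knot group $\pi$. The quotient $\pi/N$ is locally indicable and has an aspherical presentation of deficiency one. The subgroup $N$ is trivial whenever $\pi$ is hyperlinear (for instance residually finite), and it is always trivial if Howie's conjecture on equations over groups holds. For $N$ trivial this gives a positive answer, at the level of homotopy types, to the slice--ribbon question for 0-concordance. In this case we also calculate the algebraic 2-type of the complement, and show that $K$ bounds a smooth 3-ball in $B^5$ whose exterior has fundamental group $\pi$. The question up to smooth isotopy remains open.
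\end{abstract}

\tableofcontents

\section*{Introduction}

By a theorem of Kervaire \cite{Ke}, any two 2-knots in $S^4$ are concordant. A finer relation was introduced by Melvin \cite{Me}: two 2-knots are ``0-concordant'' if they are joined by a concordance whose regular level sets are unions of spheres. The 0-concordance classes form a commutative monoid under connected sum, and the 2-knots in the class of the unknot are called ``0-slice''. Just as concordance of classical knots is generated by ribbon concordance, so is 0-concordance of 2-knots; see \cite{Su1}.

Ribbon 2-knots are 0-slice. Whether the converse holds is the 2-dimensional form of the slice--ribbon problem, raised by Joseph in \cite[Section 7]{Jo}. A closely related problem is to find the invertible elements of the 0-concordance monoid.

The first 2-knots which are not 0-slice were found by Sunukjian \cite{Su2}, using Rochlin invariants and Heegaard Floer correction terms of Seifert hypersurfaces. Dai and Miller \cite{DM} developed this approach, and obtained an infinite linearly independent family. Joseph \cite{Jo} proved that the Alexander ideal of an invertible 2-knot is principal, so that the monoid is not a group. These results say that certain invariants of a 0-slice 2-knot behave like those of a ribbon 2-knot.

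In this article we determine the whole homotopy type of the complement. Let $K$ be an invertible 2-knot, with group $\pi$. We show (Theorem \ref{group}) that $\pi$ has a perfect normal subgroup $N$ such that $\pi/N$ is the fundamental group of a finite aspherical 2-complex with the homology of a circle. Our main result (Theorem \ref{main}) is that the plus construction along $N$ turns the complement of $K$ into the complement of a homotopy ribbon 2-knot, up to homotopy equivalence.

The subgroup $N$ dies in every group over which unimodular systems of equations are solvable. Hence it is trivial if $\pi$ is hyperlinear, a class which contains the residually finite groups and the amenable groups. Howie's conjecture, a proof of which has been announced in \cite{OA}, implies that $N$ is trivial for all $K$; none of our proofs depends on that announcement. When $N$ is trivial, the complement of $K$ itself has the homotopy type of a homotopy ribbon complement. Its $k$-invariant then vanishes, and its second homotopy group is presented by a Fox matrix.

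We do not prove that a 0-slice 2-knot is smoothly isotopic to a ribbon 2-knot, and thus Joseph's question is answered here only in its homotopy theoretic form. There are nevertheless geometric consequences. If $N$ is trivial then $K$ bounds a smooth slice ball whose exterior has group $\pi$. If in addition $\pi$ satisfies the Farrell--Jones conjecture, then $K$ bounds a locally flat slice ball with exterior a $K(\pi,1)$. If $\pi$ is solvable then $K$ is topologically isotopic to a ribbon 2-knot. We finish with a non-invertible 2-knot which has the Alexander module of a ribbon 2-knot, and the same Seifert hypersurface.

The deepest result that we use is the recent proof of Whitehead's asphericity conjecture by Bartholdi, Ionin, Kuzminskiy and Mikhailov \cite{BIKM}. We combine it with Howie's tower method \cite{Ho}; the same two tools were combined by Sadofschi Costa \cite{SC} in his work on group actions on contractible 2-complexes. The idea of applying equations over groups to ribbon concordances is due to Gordon \cite{Go}. For earlier work on the homotopy types of ribbon complements, and on 2-knot groups of dimension two, see \cite{Co,Lo,Suc,Hi}.

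\section{Groups and 2-Complexes}

\subsection{Locally Indicable Groups}

A group is locally indicable if each of its non-trivial finitely generated subgroups maps onto $\Z$. Such groups are torsion free, and the class is closed under subgroups and extensions.

Let $G$ be a group. We say that a square matrix over $\Z[G]$ is ``unimodular at $1$'' if its image under the augmentation $\Z[G]\to\Z$ has determinant $\pm1$. We need the following special case of a theorem of Howie and Schneebeli \cite{HS}.

\begin{Theorem}\label{conservative}
If $G$ is locally indicable, then an $n\times n$ matrix over $\Z[G]$ which is unimodular at $1$ defines an injective endomorphism of $\Z[G]^n$.
\end{Theorem}

Given a matrix $D$ over $\Z[G]$, let $D^*$ be obtained by transposing $D$ and applying the involution $g\mapsto g^{-1}$ to its entries. We always use this involution to convert right modules into left modules, so that $D^*$ is the matrix of the dual map. If $D$ is unimodular at $1$ then so is $D^*$. Therefore, for $G$ locally indicable and $D$ unimodular at $1$, we have:
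\begin{equation}\label{nodual}
\Hom_{\Z[G]}\big(\coker (D),\Z[G]\big)\cong\ker(D^*)=0.
\end{equation}

\subsubsection{Unimodular Extensions}

Let $L$ be a group, let $F_k$ be the free group on $y_1,\ldots,y_k$, and let $w_1,\ldots,w_k$ be elements of $L*F_k$. Suppose that the $k\times k$ matrix formed by the exponent sums of the $y_j$ in the $w_i$ has determinant $\pm1$. We then call the natural morphism
$$L\to (L*F_k)/\langle\!\langle w_1,\ldots,w_k\rangle\!\rangle$$
a ``unimodular extension'' of $L$. It is injective exactly when the equations $w_1=\dots=w_k=1$ have a solution in some group containing $L$.

\begin{Definition}
A group $L$ is a Howie group if all of its unimodular extensions are injective.
\end{Definition}

Howie's conjecture \cite{Ho} implies that every group has this property. The following cases are classical.

\begin{Theorem}\label{howie}
Locally indicable groups and hyperlinear groups are Howie groups.
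\end{Theorem}

The first case is proved in \cite{Ho}. The second follows, as observed by Pestov \cite{Pe}, from the theorem of Gerstenhaber and Rothaus \cite{GR} that such a system with coefficients in $U(n)$ has a solution in $U(n)$. Indeed, a hyperlinear group embeds in a quotient of a product of unitary groups, so we can lift the coefficients and solve the system in each factor.

\begin{Lemma}\label{kill}
Let $\iota\colon \Pi\to G$ be a unimodular extension, and let $\psi\colon\Pi\to L$ be a morphism into a Howie group. Then $\ker(\iota)\subset\ker(\psi)$.
\end{Lemma}

\begin{Proof}
Apply $\psi$ to the coefficients of the words which define $\iota$. This gives a unimodular extension $\iota'\colon L\to G'$ and a commutative diagram:
$$\begin{CD}
\Pi @>\iota>> G\\
@V\psi VV @VVV\\
L @>>\iota'> G'.
\end{CD}$$
The result follows since $\iota'$ is injective.
\end{Proof}

\subsection{Subcomplexes of Contractible 2-Complexes}

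The next theorem is due to Bartholdi, Ionin, Kuzminskiy and Mikhailov \cite{BIKM}. We use it in the form stated in the introduction of \cite{SC}. The complexes in it need not be finite.

\begin{Theorem}\label{whitehead}
A connected subcomplex of a contractible 2-complex is aspherical and has locally indicable fundamental group.
\end{Theorem}

\begin{Definition}
A connected complex of dimension at most two is called admissible if it is aspherical and its fundamental group is locally indicable.
\end{Definition}

\begin{Lemma}\label{hereditary}
Connected covering spaces and connected subcomplexes of an admissible complex are admissible.
\end{Lemma}

\begin{Proof}
This is clear for covering spaces. Let $B$ be a connected subcomplex of an admissible complex $A$, and let $B'$ be a component of its inverse image in the universal cover of $A$. That universal cover is contractible, so $B'$ is admissible by Theorem \ref{whitehead}. Now $B'\to B$ is a regular covering whose deck group is a subgroup of $\pi_1(A)$. Hence $B$ is aspherical, and $\pi_1(B)$ is an extension of two locally indicable groups.
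\end{Proof}

\subsubsection{A Tower Factorization}

The proof of the following proposition is the usual maximal tower argument; cf. \cite{Ho}.

\begin{Proposition}\label{tower}
Let $Z$ be a finite admissible complex, let $\pi$ be a finitely presented group, and let $\phi\colon\pi\to\pi_1(Z)$ be a morphism. There exist a finite admissible complex $Y$ and an epimorphism $q\colon\pi\to\pi_1(Y)$ such that $\ker(q)\subset\ker(\phi)$.
\end{Proposition}

\begin{Proof}
Up to homotopy equivalence we can take $Z$ to be a finite simplicial complex of dimension at most two. Choose a finite connected simplicial complex $P$ with $\pi_1(P)=\pi$, together with a simplicial map $f\colon P\to Z$ inducing $\phi$. This triangulation of $P$ is fixed from now on.

Consider all surjective simplicial maps $g\colon P\to Y$ such that $Y$ is admissible and $\ker(g_*)\subset\ker(\phi)$. By Lemma \ref{hereditary}, the map $P\to f(P)$ is one of them. Since $Y$ has no more vertices than $P$, we can choose $g$ so that $Y$ has as many vertices as possible.

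Let $p\colon\widehat Y\to Y$ be the covering associated with the subgroup $g_*(\pi)$, with the lifted triangulation. Then $g$ lifts to a simplicial map $g'\colon P\to\widehat Y$. Its image $Y'$ is admissible, by Lemma \ref{hereditary}. Moreover $g$ factors through $g'\colon P\to Y'$, so $g'$ is again one of the maps under consideration.

By the choice of $g$, the surjective simplicial map $p\colon Y'\to Y$ is bijective on vertices, and thus it is an isomorphism. Its inverse is a section of the covering. Hence $g_*(\pi)=\pi_1(Y)$, and we can take $q=g_*$.
\end{Proof}

\section{Complements of Invertible 2-Knots}

A 2-knot $K$ is a smooth oriented 2-sphere in $S^4$. We write $X_K$ for its exterior, which is a deformation retract of the complement, and $\pi_K$ for $\pi_1(X_K)$. Recall that $X_K$ has the homology of a circle, and that $\pi_K$ is normally generated by a meridian. In particular $H_1(\pi_K)=\Z$ and $H_2(\pi_K)=0$. The unknot is denoted by $U$.

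\subsection{Handle Decompositions of Concordance Exteriors}

Let $C\subset S^4\times[0,1]$ be a concordance from $K_0$ to $K_1$ on which the projection to $[0,1]$ is a Morse function. It is a ribbon concordance if all critical points have index $0$ or $1$, in which case we write $K_0\leq K_1$. The ribbon 2-knots are those with $U\leq K$. It is a 0-concordance if every component of every regular level set is a sphere. The two notions are related by the following result of Sunukjian \cite[Lemma 8.1]{Su1}; see also \cite{DM}.

\begin{Lemma}\label{zigzag}
If $K_0$ and $K_1$ are 0-concordant, then there exists a 2-knot $J$ with $K_0\leq J$ and $K_1\leq J$.
\end{Lemma}

We say that $K$ is ``invertible'' if $K\#K'$ is 0-concordant to $U$ for some 2-knot $K'$. This includes the 0-slice 2-knots, and the connected summands of ribbon 2-knots. (The word does not refer to reversing the orientation of $K$.)

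Let $W$ be the exterior of a ribbon concordance from $K_0$ to $K_1$. The numbers of critical points of index $0$ and $1$ are equal, say to $k$. A critical point of index $i$ contributes a handle of index $i+1$ to the exterior; see \cite[Section 6.2]{GS}. Reading the concordance in both directions, we obtain:
\begin{enumerate}
\item[(a)] $W$ is obtained from $X_{K_0}\times[0,1]$ by attaching $k$ 1-handles and $k$ 2-handles;
\item[(b)] $W$ is obtained from $X_{K_1}\times[0,1]$ by attaching 3-handles and 4-handles, and therefore $\pi_{K_1}\to\pi_1(W)$ is an isomorphism.
\end{enumerate}
By Alexander duality, $H_*(W,X_{K_0};\Z)=0$. It follows that $\pi_{K_0}\to\pi_1(W)\cong\pi_{K_1}$ is a unimodular extension.

\begin{Lemma}\label{ribbongroup}
The group of a ribbon 2-knot $J$ is the fundamental group of a finite admissible complex.
\end{Lemma}

\begin{Proof}
Take $K_0=U$ and $K_1=J$ above. Since $X_U\simeq S^1$, the manifold $W$ is homotopy equivalent to a finite 2-complex $Z$, which has the homology of a circle and fundamental group $\pi_J$. Attaching a 2-cell along a meridian makes $Z$ simply connected and acyclic, thus contractible. Now apply Theorem \ref{whitehead}.
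\end{Proof}

\begin{Lemma}\label{perfect}
If $K_0\leq J$ and $J$ is ribbon, then the kernel of $\pi_{K_0}\to\pi_J$ is perfect.
\end{Lemma}

\begin{Proof}
Let $W$ be the exterior of the concordance, and put $G=\pi_1(W)\cong\pi_J$. This group is locally indicable, by the previous lemma. By (a), the chain complex $C_*(W,X_{K_0};\Z[G])$ consists of a single map $\Z[G]^k\to\Z[G]^k$, from degree $2$ to degree $1$, which is unimodular at $1$. Hence $H_2(W,X_{K_0};\Z[G])=0$, by Theorem \ref{conservative}. The exact sequence
$$H_2(W,X_{K_0};\Z[G])\to H_1(X_{K_0};\Z[G])\to H_1(W;\Z[G])=0$$
shows that the inverse image of $X_{K_0}$ in the universal cover of $W$ has trivial first homology. The kernel in question is the fundamental group of a component of this inverse image.
\end{Proof}

\subsection{The Knot Group}

\begin{Theorem}\label{group}
Let $K$ be an invertible 2-knot. There exists a perfect normal subgroup $N_K$ of $\pi_K$ such that:
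\begin{enumerate}
\item $\pi_K/N_K$ is the fundamental group of a finite admissible complex with the homology of a circle. In particular, it is locally indicable and has an aspherical presentation of deficiency one.
\item Every morphism from $\pi_K$ into a Howie group is trivial on $N_K$. In particular $N_K=\{1\}$ if $\pi_K$ is a Howie group.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Choose $K'$ such that $K_0=K\#K'$ is 0-slice. By Lemma \ref{zigzag}, there is a ribbon 2-knot $J$ with $K_0\leq J$. Let $\iota\colon\pi_{K_0}\to\pi_J$ be the associated unimodular extension. Its kernel $N_0$ is perfect, by Lemma \ref{perfect}.

The group $\pi_{K_0}$ is the free product of $\pi_K$ and $\pi_{K'}$ amalgamated along a meridian. Thus it contains $\pi_K$, and abelianizing $\pi_{K'}$ defines a retraction $r\colon\pi_{K_0}\to\pi_K$.

By Lemma \ref{ribbongroup}, we can apply Proposition \ref{tower} to the restriction of $\iota$ to $\pi_K$. We obtain a finite admissible complex $Y$ and an epimorphism $q\colon\pi_K\to\pi_1(Y)$ with
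$$\ker(q)\subset N_0\cap\pi_K\subset r(N_0).$$

Put $N_K=r(N_0)$. This is a perfect normal subgroup of $\pi_K$. If $\psi$ is a morphism from $\pi_K$ into a Howie group, then Lemma \ref{kill}, applied to $\psi\circ r$, shows that $\psi(N_K)$ is trivial. This proves the second statement.

The group $\pi_1(Y)$ is locally indicable, hence a Howie group. Taking $\psi=q$ gives $N_K\subset\ker(q)$. Therefore $N_K=\ker(q)$, and $\pi_K/N_K\cong\pi_1(Y)$.

It remains to find the homology of $Y$. Since $N_K$ is perfect, $H_1(Y)=H_1(\pi_K)=\Z$. Since $Y$ is aspherical, $H_2(Y)$ is the middle term of the exact sequence
$$0=H_2(\pi_K)\to H_2(\pi_K/N_K)\to N_K/[N_K,\pi_K]=0.$$
Thus $H_2(Y)=0$ and $\chi(Y)=0$. Collapsing a maximal tree of $Y$ gives the presentation of deficiency one.
\end{Proof}

Note that $N_K$ does not depend on any choices: it is the smallest normal subgroup of $\pi_K$ with locally indicable quotient.

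\subsection{The Homotopy Type}

\subsubsection{A Model Complex}\label{model}

Let $Y$ be a finite admissible complex with the homology of a circle. Put $Q=\pi_1(Y)$ and $\La=\Z[Q]$, and let $t\in Q$ be an element which generates $Q$ normally. After collapsing a maximal tree and performing an elementary expansion, we can suppose that $Y$ is the complex of a presentation
$$\langle t,x_1,\ldots,x_n\mid r_1,\ldots,r_n\rangle.$$
Let $S\subset Y$ be the circle corresponding to $t$. The complex $C_*(Y,S;\La)$ consists of the Fox matrix $D=(\partial r_i/\partial x_j)$, which is unimodular at $1$ because $H_*(Y,S;\Z)=0$. By Theorem \ref{conservative} we have:
\begin{equation}\label{relcoh}
H^1(Y,S;\La)=\ker(D^*)=0,\qquad H^2(Y,S;\La)=\coker(D^*).
\end{equation}

Since $Y$ is aspherical, the wedge of $Y$ with $n$ copies of $S^2$ has second homotopy group $\La^n$. Attach $n$ 3-cells to this wedge, in such a way that their attaching maps define the morphism $D^*\colon\La^n\to\La^n$. Call the result $T(Y,t)$. Its fundamental group is $Q$, and the reduced homology of its universal cover is $\coker(D^*)$, concentrated in degree $2$.

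Recall that if $N$ is a perfect normal subgroup of $\pi_1(X)$, then Quillen's plus construction along $N$ is a space $X^+\supset X$ with fundamental group $\pi_1(X)/N$, such that the inclusion is a homology equivalence with coefficients in $\Z[\pi_1(X)/N]$. If $N$ is trivial then $X^+\simeq X$.

The following calculation is close to those of Lomonaco \cite{Lo} and Hillman \cite{Hi}. We give it in full, since we need to allow a perfect kernel.

\begin{Proposition}\label{type}
Let $X$ be the exterior of a smooth 2-sphere in a smooth homotopy 4-sphere. Let $q\colon\pi_1(X)\to Q$ be an epimorphism with perfect kernel, sending a meridian to $t$. Let $X^+$ be the plus construction along $\ker(q)$. There exists a homotopy equivalence $T(Y,t)\to X^+$ inducing the identity of $Q$.
\end{Proposition}

\begin{Proof}
A tubular neighborhood of the sphere identifies $\partial X$ with $S^1\times S^2$. Let $M=X\cup (S^1\times D^3)$, so that $\pi_1(M)=\pi_1(X)$. Since $Y$ is aspherical, $q$ is induced by a map $M\to Y$ which restricts to the projection $S^1\times D^3\to S$. Using mapping cylinders, we treat $(Y,M)$ and $(Y,X)$ as pairs.

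The universal cover of $Y$ is contractible. The induced covers of $M$ and $X$ are connected and have trivial first homology. Hence $H_j(Y,M;\La)=0$ for $j\leq2$, and $H_3(Y,M;\La)\cong H_2(M;\La)$. Consequently:
\begin{equation}\label{cone}
H^j(Y,M;\La)=0 \ \text{ for } j\leq 2,\qquad H^3(Y,M;\La)\cong\Hom_\La\big(H_2(M;\La),\La\big).
\end{equation}
In addition, Lefschetz duality and excision give:
\begin{equation}\label{duality}
H_{4-j}(X;\La)\cong H^j(X,\partial X;\La)\cong H^j(M,S^1\times D^3;\La).
\end{equation}

By (\ref{cone}) and the exact sequence of the triple $(Y,M,S^1\times D^3)$, the last module is isomorphic to $H^1(Y,S;\La)$ when $j=1$. Thus $H_3(X;\La)=0$, by (\ref{relcoh}). There is no homology in higher degrees, because $X$ is homotopy equivalent to a finite 3-complex.

Let us show that $H_2(X;\La)$ has trivial dual. The pair $(Y,X)$ has a chain complex $C_*$ of finitely generated free $\La$-modules, in degrees at most $4$. Its only homology is $H_3(C_*)\cong H_2(X;\La)$. The complex $\Z\otimes_\La C_*$ is acyclic, since $X\to Y$ is an integral homology equivalence. Let $P\subset C_3$ be the module of 3-cycles. The exact sequence
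$$0\to P\to C_3\to C_2\to C_1\to C_0\to0$$
splits. Therefore $P$ is finitely generated and stably free, and $\Z\otimes_\La P$ is the group of 3-cycles of $\Z\otimes_\La C_*$. It follows that the map $C_4\to P$, whose cokernel is $H_2(X;\La)$, becomes an isomorphism after tensoring with $\Z$. Adding the identity of a free module to this map, we see that $H_2(X;\La)$ is the cokernel of a square matrix which is unimodular at $1$. Its dual vanishes by (\ref{nodual}).

The manifold $M$ is obtained from $X$ by attaching a 3-handle and a 4-handle, so $H_2(M;\La)$ is a quotient of $H_2(X;\La)$. By (\ref{cone}) we conclude that:
\begin{equation}\label{three}
H^3(Y,M;\La)=0.
\end{equation}
The exact sequence of the triple, together with (\ref{duality}) and (\ref{relcoh}), now gives
$$\pi_2(X^+)\cong H_2(X;\La)\cong H^2(Y,S;\La)=\coker(D^*).$$

Since $Y$ is 2-dimensional, there is a map $Y\to X^+$ inducing the identity of $Q$. Send the $n$ spheres of $T(Y,t)$ to the standard generators of $\pi_2(X^+)\cong\coker(D^*)$. The attaching maps of the 3-cells become null homotopic, so we obtain a map $T(Y,t)\to X^+$. It induces isomorphisms on fundamental groups and on all homology groups of the universal covers. Hence it is a homotopy equivalence.
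\end{Proof}

\subsubsection{Homotopy Ribbon 2-Knots}

Let $V$ be an orientable 5-dimensional handlebody with handles of index at most $2$. Suppose that attaching one more 2-handle to $V$ gives a contractible manifold. The boundary of this manifold is a homotopy 4-sphere, and the boundary of the cocore of the last handle is a smooth 2-sphere in it. A knot obtained in this way is called ``homotopy ribbon''; see \cite{Co} and \cite[Section 14.5]{Hi}. The cocore is a slice ball for it, with exterior $V$. By Freedman's theorem \cite{FQ}, we can regard it as a locally flat knot in $S^4$. Every ribbon 2-knot is homotopy ribbon.

\begin{Theorem}\label{main}
Let $K$ be an invertible 2-knot, for example a 0-slice 2-knot. Let $X_K^+$ be the plus construction along $N_K$. There exist a homotopy ribbon 2-knot $R$ and a homotopy equivalence $X_K^+\simeq X_R$ preserving meridians.

In particular, if $\pi_K$ is a Howie group (for instance if it is hyperlinear), then $X_K\simeq X_R$.
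\end{Theorem}

\begin{Proof}
Let $Y$ be the complex given by Theorem \ref{group}, and let $t\in Q=\pi_K/N_K$ be the image of a meridian. By Proposition \ref{type}, we have $X_K^+\simeq T(Y,t)$.

We construct $R$ as in \cite{Ke}. Let $V\simeq Y$ be an orientable 5-dimensional handlebody with one handle for each cell of $Y$. Its dual handles have index at least $3$, so $\pi_1(\partial V)=Q$. Attach a 2-handle along a circle in $\partial V$ representing $t$. The result is simply connected and acyclic, and thus we obtain a homotopy ribbon 2-knot $R$.

The exterior $X_R$ is $\partial V$ with a neighborhood of the circle removed. Therefore its fundamental group is $Q$ and, with $R$ suitably oriented, $t$ is a meridian. Applying Proposition \ref{type} again, now with trivial kernel, we get $X_R\simeq T(Y,t)$.
\end{Proof}

Recall that the algebraic 2-type of a space consists of $\pi_1$, the $\pi_1$-module $\pi_2$, and the $k$-invariant in $H^3(\pi_1;\pi_2)$. Since $Q$ has cohomological dimension at most two, we have:

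\begin{Corollary}\label{twotype}
Let $K$ be an invertible 2-knot with $N_K$ trivial. In the notation of \ref{model}, the algebraic 2-type of $X_K$ is $\big(\pi_K,\coker(D^*),0\big)$. Among such 2-knots, the homotopy type of the exterior is determined by the knot group and a meridian.
\end{Corollary}

\begin{Example}
Suppose that $K$ is invertible, with $\pi_K=\langle t,x\mid txt^{-1}x^{-2}\rangle$ and meridian $t$. This group is solvable, so $N_K$ is trivial, and the presentation is aspherical. We have $D=(t-x-1)$. Therefore $\pi_2(X_K)\cong\La/\La(t^{-1}-x^{-1}-1)$.
\end{Example}

\section{Geometric Consequences}

\subsection{Slice Balls}

Kervaire's construction gives any 2-knot a slice ball whose exterior has group $\Z$. A ribbon 2-knot has, in addition, a slice ball whose exterior retains the whole knot group, and this exterior is aspherical by Theorem \ref{whitehead}. We now recover the first of these properties for invertible 2-knots, and the second under a surgery theoretic hypothesis.

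\begin{Theorem}\label{ball}
Let $K$ be an invertible 2-knot with $N_K$ trivial.
\begin{enumerate}
\item $K$ bounds a smooth 3-ball in $B^5$ whose exterior $E$ is such that $\pi_K\to\pi_1(E)$ is an isomorphism.
\item Suppose that the assembly map $H_5(B\pi_K;\mathbb{L})\to L^h_5(\Z[\pi_K])$ is surjective. Then $K$ bounds a locally flat 3-ball with the same property, and with $E$ aspherical.
\end{enumerate}
\end{Theorem}

Since $\pi_K$ is torsion free, the hypothesis of the second part follows from the Farrell--Jones conjectures in $K$- and $L$-theory. It holds, for example, for hyperbolic groups and for CAT(0) groups; see \cite{BL}.

\medskip

\begin{Proof}
We keep the notation of the proof of Proposition \ref{type}, with $X=X_K$ and $Q=\pi_K$.

First, $(Y,M)$ is a Poincar\'e pair of dimension $5$, with fundamental class given by $H_5(Y,M)\cong H_4(M)$. Indeed, for $j\leq2$ the cap product with this class is, up to sign, the composite
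$$H^j(Y;\La)\to H^j(M;\La)\to H_{4-j}(M;\La)\cong H_{5-j}(Y,M;\La).$$
The first arrow is an isomorphism by (\ref{cone}) and (\ref{three}), and the second is Poincar\'e duality for $M$. For $j\geq3$ both $H^j(Y;\La)$ and $H_{5-j}(Y,M;\La)$ vanish.

Next we construct a normal map. The manifold $M$ has the homology of $S^1\times S^3$, so it is spin with zero signature, and thus stably parallelizable. The abelianization map $Y\to S^1$ is a homology equivalence, so that
$$\Omega_4^{fr}(Y)\cong\Omega_4^{fr}(S^1)\cong\pi_3^s=\Z/24.$$
The class of a framing of $M$ is that of the inverse image $F\subset M$ of a regular value of $M\to S^1$. Since $F$ generates $H_3(M)$ and $M$ is 4-dimensional, there are maps $M\to S^3$ of any prescribed degree on $F$. Compose such a map with a generator of $\pi_3(SO)$, and use it to twist the framing. As the $J$-homomorphism $\pi_3(SO)\to\pi_3^s$ is onto, we can make the class of $M$ vanish. A framed null bordism over $Y$ is then a degree one normal map $(E,M)\to(Y,M)$ which is the identity on the boundary.

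By the homology surgery theory of Cappell and Shaneson \cite[Section 2]{CS}, this map is normally cobordant, relative to $M$, to an integral homology equivalence inducing an isomorphism on $\pi_1$, provided that an obstruction in $\Gamma_5(\La\to\Z)$ vanishes. That group embeds in $L_5(\Z)=0$. We can thus suppose that $E$ has fundamental group $\pi_K$ and the homology of a circle.

Attach a 2-handle to $E$ along $S^1\times D^3\subset M$. The result $\Delta$ is contractible. Its boundary is $X_K\cup(D^2\times S^2)=S^4$, and the cocore of the handle is a 3-ball with boundary $K$ and exterior $E$. Capping off $\Delta$ with a 5-ball gives a homotopy 5-sphere, which is diffeomorphic to $S^5$; see \cite[Section 9]{Mi}. By the disc theorem, $\Delta$ is diffeomorphic to $B^5$ relative to its boundary. This proves the first part.

For the second part we work in the topological category. The normal maps to $(Y,M)$, relative to $M$, are acted on by $H_5(Y;\mathbb{L}\langle1\rangle)$, and this action changes the surgery obstruction by the assembly map; see \cite[Section 17]{Ra}. Since $Y$ is 2-dimensional and aspherical, $H_5(Y;\mathbb{L}\langle1\rangle)\cong H_5(B\pi_K;\mathbb{L})$. By hypothesis, we can therefore choose the normal map to have zero surgery obstruction. Surgery in dimension $5$ then makes $E\to Y$ a homotopy equivalence. We attach the 2-handle as before, and use the fact that a compact contractible topological 5-manifold with boundary $S^4$ is a ball.
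\end{Proof}

For solvable groups, the known classification results turn Theorem \ref{group} into a slice--ribbon theorem up to topological isotopy.

\begin{Corollary}
An invertible 2-knot with solvable group is topologically isotopic to a ribbon 2-knot.
\end{Corollary}

\begin{Proof}
Solvable groups are hyperlinear, so $N_K$ is trivial and $\pi_K$ has cohomological dimension at most two. By \cite{Gi}, a finitely generated solvable group of cohomological dimension two has the form $\langle t,x\mid txt^{-1}=x^m\rangle$, with $m\neq0$. Since $H_1(\pi_K)=\Z$, either $\pi_K=\Z$ or $m=2$. In the first case $K$ is topologically unknotted \cite{FQ}. In the second case $K$ is, up to topological isotopy and reflection, Fox's 2-knot with this group \cite{Hi2}, which is ribbon.
\end{Proof}

\subsection{Obstructions to Invertibility}

The next statement follows at once from Theorem \ref{group} and Corollary \ref{twotype}. For its first item, note that a finitely generated group with finite abelianization has trivial image in any locally indicable group.

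\begin{Corollary}\label{obstruction}
A 2-knot $K$ has no inverse in the 0-concordance monoid if one of the following conditions holds:
\begin{enumerate}
\item Some finitely generated subgroup of $\pi_K$ with finite abelianization (for example a finite subgroup) has non-trivial image under a morphism from $\pi_K$ into a hyperlinear group.
\item The group $\pi_K$ is hyperlinear, and it either has cohomological dimension greater than two or has no presentation of deficiency one.
\item The group $\pi_K$ is hyperlinear, and the $k$-invariant of $X_K$ is non-zero.
\end{enumerate}
\end{Corollary}

\subsubsection{A Satellite of the Spun Trefoil}

Let $R$ be the spun trefoil. It is a fibered ribbon 2-knot, whose fiber is a punctured $(S^1\times S^2)\#(S^1\times S^2)$. The fundamental group of the fiber is the commutator subgroup $\pi_R'$, which is free of rank two. Choose a circle $\gamma$, in the interior of a fiber, representing a non-trivial element of $\pi_R''$.

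The exterior of $\gamma$ in $S^4$ is a copy of $S^2\times D^2$ containing $R$. Identify it with a tubular neighborhood of the 2-twist spun trefoil $J$, and let $K$ be the image of $R$. By van Kampen's theorem:
$$\pi_K=\pi_R*_{\Z}\pi_J,\qquad \pi_J=(\Z/3)\rtimes\Z,$$
where $\gamma$ is identified with a meridian of $J$.

The other fibers of $R$ miss $\gamma$, so $K$ bounds a punctured $(S^1\times S^2)\#(S^1\times S^2)$. The obstructions of \cite{Su2,DM} are calculated from a Seifert hypersurface, and thus they vanish. The group $\pi_J$ is normally generated by $\gamma\in\pi_R''$, so $\pi_K/\pi_K''\cong\pi_R/\pi_R''$. Therefore $K$ has the Alexander module of $R$, and the obstruction of \cite{Jo} vanishes as well.

On the other hand, $\pi_K$ is an amalgam of two residually finite groups over $\Z$, and hence it is hyperlinear; see \cite{BDJ}. It contains an element of order $3$. By Corollary \ref{obstruction}, the 2-knot $K\#K'$ is not 0-slice for any 2-knot $K'$.

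\begin{Remark}
Even when $N_K$ is trivial, two steps separate Theorem \ref{main} from the statement that a 0-slice 2-knot is smoothly ribbon. One is to pass from homotopy ribbon to ribbon, which is an Andrews--Curtis problem for the contractible complex obtained from $Y$ by killing $t$. The other is to pass from a homotopy equivalence of exteriors to an isotopy, which is open in the smooth category already for the group $\Z$. We do not resolve either of them.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BL} A. Bartels, W. L\"uck: The Borel conjecture for hyperbolic and CAT(0)-groups, Ann. of Math. 175 (2012), 631--689.

\bibitem{BIKM} Bartholdi, Ionin, Kuzminskiy, Mikhailov: preprint on Whitehead's asphericity conjecture (2026), as quoted in \cite{SC}. See also: On the Whitehead asphericity conjecture, arXiv:2612.22493.

\bibitem{BDJ} N. Brown, K. Dykema, K. Jung: Free entropy dimension in amalgamated free products, Proc. London Math. Soc. 97 (2008), 339--367.

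\bibitem{CS} S. Cappell, J. Shaneson: The codimension two placement problem and homology equivalent manifolds, Ann. of Math. 99 (1974), 277--348.

\bibitem{Co} T. Cochran: Ribbon knots in $S^4$, J. London Math. Soc. 28 (1983), 563--576.

\bibitem{DM} I. Dai, M. Miller: The 0-concordance monoid admits an infinite linearly independent set, arXiv:1907.07166.

\bibitem{FQ} M. Freedman, F. Quinn: Topology of 4-Manifolds, Princeton University Press, 1990.

\bibitem{GR} M. Gerstenhaber, O. Rothaus: The solution of sets of equations in groups, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem{Gi} D. Gildenhuys: Classification of soluble groups of cohomological dimension two, Math. Z. 166 (1979), 21--25.

\bibitem{GS} R. Gompf, A. Stipsicz: 4-Manifolds and Kirby Calculus, American Mathematical Society, 1999.

\bibitem{Go} C. McA. Gordon: Ribbon concordance of knots in the 3-sphere, Math. Ann. 257 (1981), 157--170.

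\bibitem{Hi} J. Hillman: Four-Manifolds, Geometries and Knots, Geom. Topol. Monogr. 5, 2002; arXiv:math/0212142.

\bibitem{Hi2} J. Hillman: Strongly minimal $PD_4$-complexes, Topology Appl. 156 (2009), 1565--1577.

\bibitem{Ho} J. Howie: On pairs of 2-complexes and systems of equations over groups, J. Reine Angew. Math. 324 (1981), 165--174.

\bibitem{HS} J. Howie, H. R. Schneebeli: Homological and topological properties of locally indicable groups, Manuscripta Math. 44 (1983), 71--93.

\bibitem{Jo} J. Joseph: 0-concordance of knotted surfaces and Alexander ideals, arXiv:1911.13112.

\bibitem{Ke} M. Kervaire: Les n\oe uds de dimensions sup\'erieures, Bull. Soc. Math. France 93 (1965), 225--271.

\bibitem{Lo} S. Lomonaco: The homotopy groups of knots I. How to compute the algebraic 2-type, Pacific J. Math. 95 (1981), 349--390.

\bibitem{Me} P. Melvin: Blowing up and down in 4-manifolds, Ph.D. thesis, University of California, Berkeley, 1977.

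\bibitem{Mi} J. Milnor: Lectures on the $h$-Cobordism Theorem, Princeton University Press, 1965.

\bibitem{OA} OpenAI: Nonsingular systems of equations over arbitrary groups, preprint (2026), github.com/openai/math.

\bibitem{Pe} V. Pestov: Hyperlinear and sofic groups: a brief guide, Bull. Symbolic Logic 14 (2008), 449--480.

\bibitem{Ra} A. Ranicki: Algebraic $L$-Theory and Topological Manifolds, Cambridge University Press, 1992.

\bibitem{SC} I. Sadofschi Costa: The Casacuberta--Dicks conjecture, arXiv:2612.25001.

\bibitem{Suc} A. Suciu: Infinitely many ribbon knots with the same fundamental group, Math. Proc. Cambridge Philos. Soc. 98 (1985), 481--492.

\bibitem{Su1} N. Sunukjian: Surfaces in 4-manifolds: concordance, isotopy, and surgery, arXiv:1305.6542.

\bibitem{Su2} N. Sunukjian: 0-concordance of 2-knots, arXiv:1907.06524.

\end{thebibliography}

\end{document}
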